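\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Massey products and retractions of the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Buijs, Moreno-Fern\'andez and Murillo comparing Massey products with the multiplications of a minimal $A_\infty$ model. Both halves of the theorem come from dividing the bar construction by one explicit coideal. The existence half needs a hypothesis which is missing from its original statement, and we determine the tuples of nonzero classes for which that hypothesis can be dropped.
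\end{abstract}

\section{Introduction}

The cohomology $H$ of a differential graded algebra (DGA) $A$ carries two kinds of higher operations. The older ones are the Massey products $\langle x_1,\dots,x_n\rangle$ of \cite{Massey,May}. They are partially defined and multivalued, and they are the usual tool for showing that a space is not formal.

The others are the multiplications $m_n$ of an $A_\infty$ structure \cite{Stasheff} on $H$ quasi-isomorphic to $A$, whose existence is due to Kadeishvili \cite{Kadeishvili}. They are multilinear maps defined everywhere, but they depend on choices. Buijs, Moreno-Fern\'andez and Murillo compared the two kinds in \cite[Thm.~2.1]{BMM}.

In this paper we give a short proof of their theorem. Call a defining system $\{a_{ij}\}$ \emph{linear} if the $a_{ij}$ satisfy every linear relation satisfied by the tensors $x_{i+1}\otimes\cdots\otimes x_j$. This is automatic when $x_1,\dots,x_n$ are linearly independent.

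\begin{thm}[Theorem \ref{main}]
Let $x\in\langle x_1,\dots,x_n\rangle$, $n\ge3$, and put $\varepsilon=(-1)^{\sum_{j=1}^{n-1}(n-j)|x_j|}$.
\begin{itemize}
\item[(i)] If $x$ has a linear defining system, then $\varepsilon\,m_n(x_1,\dots,x_n)=x$ for some $A_\infty$ structure on $H$.
\item[(ii)] Every $A_\infty$ structure on $H$ satisfies $\varepsilon\,m_n(x_1,\dots,x_n)-x\in\sum_{j=1}^{n-1}\Img(m_j)$.
\end{itemize}
\end{thm}

Part (ii) is the statement of \cite{BMM}. Part (i) is stated there with no hypothesis, and in that form it is false, already for the cohomology of a torus (Example \ref{torus}). Linearity is exactly what the argument of \cite{BMM} assumes tacitly when it prescribes the $a_{ij}$ as values of multilinear maps. We can also say how far the unrestricted statement is true.

\begin{thm}[Theorem \ref{sharp}]
Let $x_1,\dots,x_n$, $n\ge3$, be nonzero homogeneous elements of a graded vector space $W$. The tensors $x_1\otimes x_2,\dots,x_{n-1}\otimes x_n$ are linearly independent if and only if, for every DGA whose cohomology $H$ contains $W$, each element of $\langle x_1,\dots,x_n\rangle$ equals $\pm m_n(x_1,\dots,x_n)$ for some $A_\infty$ structure on $H$.
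\end{thm}

In \cite{BMM}, part (i) is proved by running Kadeishvili's induction with prescribed choices. Part (ii) is proved separately, by comparing two Eilenberg--Moore spectral sequences and quoting from \cite{Tanre} the description of their differentials by Massey products. Here both parts follow from Lemma \ref{retraction}: a map of coalgebras from $T(sH)$ to the bar construction of $A$ whose linear part picks representing cocycles has a left inverse which is an $A_\infty$ quasi-isomorphism. The higher components of the map are \emph{arbitrary}, so a defining system can simply be written into them, and no equation remains to be solved. The proof of Theorem 1 uses no spectral sequence, obstruction argument or perturbation series. It assumes neither Kadeishvili's theorem nor the invertibility of $A_\infty$ quasi-isomorphisms.

We end with the closest earlier work. Markl \cite[Prop.~12]{Markl} observed that the induction of \cite{BMM} works under a linear independence assumption. Flynn-Connolly and Moreno-Fern\'andez \cite{FM} extended the theorem to Koszul operads in characteristic zero, also with an independence assumption in (i). Part (ii) can be read off from homotopy transfer together with the theory of defining systems in $A_\infty$ algebras, for which see \cite{LiWu} and \cite[\S2]{PTW}. The element $c$ in our proof is the classical link between Massey products and the bar construction, cf.\ \cite{May,StasheffBook}. The prescription of the $a_{ij}$ in (i) and the last step of (ii) are taken from \cite{BMM}. The existence of minimal models and of inverse quasi-isomorphisms is well known \cite{Kadeishvili,Keller,LH,Petersen}. The subspace $U$ in Lemma \ref{retraction} is the image of the homotopy in the ``tensor trick'' \cite{GLS,HK}, and splittings like the one we obtain are familiar in perturbation theory \cite{CL}. What we add is the remark that $U$ is a coideal, which makes that machinery unnecessary, and its use with an arbitrary coalgebra map.

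\subsection{Preliminaries}

Vector spaces are $\Z$-graded over an arbitrary field $\K$, differentials have degree $1$, and no units are required. The suspension satisfies $|sa|=|a|-1$, and we write $\overline a=(-1)^{|a|+1}a$.

Let $T(V)=\bigoplus_{k\ge1}V^{\otimes k}$ be the reduced tensor coalgebra, whose coproduct $\Delta$ cuts a word into two nonempty words in all possible ways. Coalgebra maps $F\colon T(V)\to T(V')$ correspond bijectively to their projections $f\colon T(V)\to V'$, which are arbitrary linear maps of degree $0$. Explicitly,
\begin{equation}\label{cofree}
F(w)=\sum f(w_1)\otimes\cdots\otimes f(w_r),
\end{equation}
summed over all ways of cutting the word $w$ into $r\ge1$ nonempty words. The restriction $f_1$ of $f$ to $V$ is the \emph{linear part} of $F$. If $w$ has length $k$, then $F(w)$ is $f_1^{\otimes k}(w)$ plus shorter words. By induction on length, a linear map which does not raise length is bijective as soon as its length-preserving part is. In particular $F$ is invertible if $f_1$ is.

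An \emph{$A_\infty$ algebra} is a graded vector space $M$ with a square-zero coderivation of $T(sM)$ of degree $1$. The coderivation is determined by its components $g_k\colon(sM)^{\otimes k}\to sM$, and the multiplications are $m_k=s^{-1}g_ks^{\otimes k}$. By the Koszul rule,
\begin{equation}\label{sign}
g_n(sx_1\otimes\cdots\otimes sx_n)=\varepsilon\,s\,m_n(x_1,\dots,x_n),\qquad \varepsilon=(-1)^{\sum_{j=1}^{n-1}(n-j)|x_j|}.
\end{equation}
The algebra is \emph{minimal} if $g_1=0$. An \emph{$A_\infty$ morphism} is a coalgebra map commuting with the coderivations, and it is a \emph{quasi-isomorphism} if its linear part is one. A DGA $A$ is regarded as an $A_\infty$ algebra through its \emph{bar construction} $(T(sA),\delta)$, whose only components are
$$
g_1(sa)=-s\,da,\qquad g_2(sa\otimes sb)=s(\overline ab).
$$
These signs are those of \cite{BMM}. They make $m_2$ the negative of the product. Negating all coderivations restores the product and replaces $\varepsilon$ by $-\varepsilon$ in the results.

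\begin{definition}
Let $H$ be the cohomology of a DGA $A$. By an \emph{$A_\infty$ structure on $H$} we mean a minimal one, $(T(sH),\partial)$, which is joined to $(T(sA),\delta)$ by an $A_\infty$ morphism, in either direction, inducing the identity of $H$. It \emph{recovers} $x\in\langle x_1,\dots,x_n\rangle$ if $m_n(x_1,\dots,x_n)=\pm x$.
\end{definition}

That the morphism induces the identity is implicit in \cite{BMM} and explicit in \cite{Markl}. Since $A_\infty$ quasi-isomorphisms are invertible up to homotopy \cite[\S3.7]{Keller}, fixing the direction or allowing zigzags would give the same notion.

Given homogeneous classes $x_1,\dots,x_n\in H$, put
$$
X_{ij}=sx_{i+1}\otimes\cdots\otimes sx_j\quad(0\le i<j\le n),\qquad X=X_{0n}.
$$
A \emph{defining system} consists of elements $a_{ij}\in A$, for $0\le i<j\le n$ and $(i,j)\neq(0,n)$, such that $|sa_{ij}|=|X_{ij}|$ and
\begin{equation}\label{system}
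da_{ij}=\sum_{i<k<j}\overline a_{ik}a_{kj},\qquad [a_{i-1,i}]=x_i.
\end{equation}
It is a defining system \emph{for} the class of the cocycle $z=\sum_{0<k<n}\overline a_{0k}a_{kn}$, and $\langle x_1,\dots,x_n\rangle$ is the set of all classes so obtained. The system is \emph{linear} if $X_{ij}\mapsto sa_{ij}$ extends to a linear map.

\section{Recovering Massey products by a retraction}

Call a coalgebra map $F\colon T(sH)\to T(sA)$ a \emph{lift} if its linear part sends each class to a cocycle representing it. Nothing is required on longer words, and no differential on $T(sH)$ is given.

\begin{lemma}\label{retraction}
For every lift $F$ there are an $A_\infty$ structure $\partial$ on $H$ and an $A_\infty$ morphism $P\colon(T(sA),\delta)\to(T(sH),\partial)$, inducing the identity of $H$, such that
$$
PF=\id\qquad\text{and}\qquad\partial=P\delta F.
$$
\end{lemma}

\begin{proof}
Let $V=sA$ and $C=f_1(sH)$, and let $B$ be a graded complement of the cocycles in $V$, so that $V=C\oplus B\oplus\delta B$. Sorting words by their first letter outside $C$ gives $T(V)=T(C)\oplus U\oplus U'$, where
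$$
U=\bigoplus_{i,j\ge0}C^{\otimes i}\otimes B\otimes V^{\otimes j},\qquad
U'=\bigoplus_{i,j\ge0}C^{\otimes i}\otimes\delta B\otimes V^{\otimes j}.
$$
When a word of $U$ is cut in two, the piece containing the displayed letter of $B$ again lies in $U$. Thus $U$ is a coideal: $\Delta U\subseteq U\otimes T(V)+T(V)\otimes U$. Since $\delta$ is a coderivation of square zero, $J=U+\delta U$ is a coideal stable under $\delta$. Hence the quotient map $Q\colon T(V)\to T(V)/J$ is a map of differential graded coalgebras.

Next, the linear map
$$
T(sH)\oplus U\oplus U\longrightarrow T(V),\qquad(w,u,v)\longmapsto Fw+u+\delta v,
$$
is bijective. Indeed, it does not raise length. Its length-preserving part maps the first two summands isomorphically onto $T(C)$ and $U$. On the third it is given, modulo $U$, by the isomorphism
$$
U\longrightarrow U',\qquad \alpha\otimes b\otimes\beta\longmapsto(-1)^{|\alpha|}\alpha\otimes\delta b\otimes\beta\qquad(\alpha\in C^{\otimes i},\ b\in B,\ \beta\in V^{\otimes j}),
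$$
because the letters of $\alpha$ are cocycles and differentiating a letter of $\beta$ leaves the word in $U$.

Therefore $QF$ is an isomorphism of coalgebras. Use it to transport the differential of $T(V)/J$ to a differential $\partial$ on $T(sH)$, and put $P=(QF)^{-1}Q$. Then $PF=\id$ and $\partial P=P\delta$, so $\partial=P\delta F$. This vanishes on $sH$, that is, $\partial$ is minimal. Finally, $P$ kills $\delta B$ and inverts $f_1$ on $C$, so it sends each cocycle of $V$ to its class.
\end{proof}

\begin{theorem}\label{main}
Let $x\in\langle x_1,\dots,x_n\rangle$, $n\ge3$, and let $\varepsilon$ be as in \eqref{sign}.
\begin{itemize}
\item[(i)] If $x$ has a linear defining system, then $\varepsilon\,m_n(x_1,\dots,x_n)=x$ for some $A_\infty$ structure on $H$.
\item[(ii)] Every $A_\infty$ structure on $H$ satisfies $\varepsilon\,m_n(x_1,\dots,x_n)-x\in\sum_{j=1}^{n-1}\Img(m_j)$.
\end{itemize}
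\end{theorem}

\begin{proof}
Take a defining system $\{a_{ij}\}$ for $x$, linear in case (i), with cocycle $z$. Set $a_{0n}=0$ and
$$
c=\sum_{0=i_0<\cdots<i_r=n}sa_{i_0i_1}\otimes\cdots\otimes sa_{i_{r-1}i_r}\in T(sA).
$$
A term of $\delta c$ arises by applying $g_1$ to a letter $sa_{ij}$, or $g_2$ to adjacent letters $sa_{ik}\otimes sa_{kj}$. The terms with given $i,j$ and given subdivisions of $[0,i]$ and $[j,n]$ carry the same Koszul sign, so they add up to
$$
\pm\cdots\otimes s\Bigl(-da_{ij}+\sum_{i<k<j}\overline a_{ik}a_{kj}\Bigr)\otimes\cdots.
$$
By \eqref{system} only $(i,j)=(0,n)$ contributes, and $\delta c=sz$.

(i) By linearity there is a lift $F$ with $f(X_{ij})=sa_{ij}$ for all $i<j$. Formula \eqref{cofree} says that $FX=c$. The structure given by Lemma \ref{retraction} therefore satisfies
$$
\partial X=P\delta FX=P\delta c=P(sz)=sx.
$$
Hence $g_n(X)=sx$, which is the claim by \eqref{sign}.

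(ii) Let $\partial$ be the given structure. There is an $A_\infty$ morphism $P\colon(T(sA),\delta)\to(T(sH),\partial)$ inducing the identity. Indeed, if we are given a morphism $F$ in the other direction, then $F$ is a lift, and the structure which Lemma \ref{retraction} attaches to it is $P\delta F=PF\partial=\partial$.

The only word of length $n$ in $c$ is $sa_{01}\otimes\cdots\otimes sa_{n-1,n}$. So $Pc=X+\Phi_{n-1}+\cdots+\Phi_1$ with $\Phi_j\in(sH)^{\otimes j}$. Projecting the equality $\partial Pc=P\delta c=sx$ onto $sH$ gives
$$
g_n(X)+\sum_{j=1}^{n-1}g_j(\Phi_j)=sx.
$$
This is the claim, by \eqref{sign} and since $\Img(g_j)=s\Img(m_j)$.
\end{proof}

\section{Allowing dependent classes}

The proof of the main theorem is now complete, and this section concerns only the hypothesis in (i). The following example shows that \cite[Thm.~2.1(i)]{BMM} fails without one.

\begin{example}\label{torus}
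Let $A=H$ be the exterior algebra on two generators $u,v$ of degree $1$, with $d=0$. The defining system $a_{01}=a_{12}=a_{23}=u$, $a_{02}=0$, $a_{13}=v$ gives
$$
0\neq uv\in\langle u,u,u\rangle.
$$
Let $\partial$ be any $A_\infty$ structure on $H$. As $d=0$, the morphism joining it to $A$ is invertible, so we may write it as an isomorphism $F\colon(T(sH),\partial)\to(T(sA),\delta)$. Put $f(su)=s\alpha$ and $f(su\otimes su)=s\beta$. Both $\alpha$ and $\beta$ have degree $1$, so $\alpha^2=0$ and
$$
F\partial(su\otimes su\otimes su)=\delta F(su\otimes su\otimes su)=s(\alpha\beta+\beta\alpha)=0.
$$
Thus $m_3(u,u,u)=0$, and $uv$ is never recovered. We did not use $\alpha=u$, so it would not help to allow quasi-isomorphisms which do not induce the identity.
\end{example}

If some $x_i$ is zero, then $m_n(x_1,\dots,x_n)=0$ and only the zero class can be recovered. For nonzero classes we have the following criterion. It covers, for instance, $\langle u,u,v\rangle$ and $\langle u,u,v,v,u\rangle$ whenever $u$ and $v$ are independent.

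\begin{theorem}\label{sharp}
For nonzero homogeneous elements $x_1,\dots,x_n$, $n\ge3$, of a graded vector space $W$, the following are equivalent.
\begin{itemize}
\item[(a)] The tensors $x_1\otimes x_2,\dots,x_{n-1}\otimes x_n$ are linearly independent.
\item[(b)] For every DGA whose cohomology $H$ contains $W$ as a graded subspace, each element of $\langle x_1,\dots,x_n\rangle$ is recovered by some $A_\infty$ structure on $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Take any defining system for $x\in\langle x_1,\dots,x_n\rangle$, and form $c$ as above. Let $\partial$ and $P$, with projection $p$, be given by Lemma \ref{retraction} for any lift. Define $c_{ij}$ in the same way as $c$, using the subdivisions of $[i,j]$, and put $b_{ij}=p(c_{ij})\in sH$. Then $b_{i-1,i}=sx_i$ and, by \eqref{cofree},
$$
Pc=\sum_{0=i_0<\cdots<i_r=n}b_{i_0i_1}\otimes\cdots\otimes b_{i_{r-1}i_r}.
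$$
The words $X_{ij}$ of any fixed length at least $2$ are linearly independent, since they are nonzero and their initial segments of length $2$ are independent. So there is a coalgebra automorphism $G$ of $T(sH)$ whose projection is the identity on $sH$ and sends every $X_{ij}$ to $b_{ij}$. It satisfies $GX=Pc$. Now $\partial'=G^{-1}\partial G$ is an $A_\infty$ structure on $H$, joined to $A$ by $G^{-1}P$, and
$$
\partial'X=G^{-1}\partial Pc=G^{-1}(sx)=sx.
$$

Conversely, write $D_i=sx_i\otimes sx_{i+1}$ and suppose that some $D_r$ is a linear combination of the $D_i$ with $i\ne r$. Let $y$ be a new letter of degree $|D_r|$, and put
$$
Z=\bigoplus_{i+j=n-2}(sW)^{\otimes i}\otimes\K y\otimes(sW)^{\otimes j},\qquad sH=sW\oplus\K y\oplus s^{-1}Z.
$$
Let $\partial$ be the coderivation of $T(sH)$ whose only component $g=g_{n-1}$ is $s^{-1}$ on $Z$ and zero on the other summands of $(sH)^{\otimes(n-1)}$. It squares to zero, because $g$ kills all words with a letter in $s^{-1}Z$. Every $A_\infty$ algebra admits an $A_\infty$ quasi-isomorphism to a DGA \cite[Prop.~2.1]{Keller2}. Choose one, $E\colon(T(sH),\partial)\to(T(sA),\delta)$, with projection $e$, and use its linear part to identify $H$ with the cohomology of $A$.

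Reading $X_{ii}$ as the empty word, put $Y_i=X_{0,i-1}\otimes y\otimes X_{i+1,n}\in Z$ for $1\le i\le n-1$. The elements $g(Y_i)$ are linearly independent. Set
$$
w_{ij}=\begin{cases}X_{ij}+X_{i,r-1}\otimes y\otimes X_{r+1,j}&\text{if }i<r<j,\\ X_{ij}&\text{otherwise.}\end{cases}
$$
Then $\Delta w_{ij}=\sum_{i<k<j}w_{ik}\otimes w_{kj}$. Moreover $\partial w_{0n}=g(Y_r)$, and all other $\partial w_{ij}$ vanish. Define $a_{ij}$ by $sa_{ij}=e(w_{ij})$. Projecting $\delta Ew_{ij}=E\partial w_{ij}$ onto $sA$ gives
$$
s\Bigl(-da_{ij}+\sum_{i<k<j}\overline a_{ik}a_{kj}\Bigr)=e(\partial w_{ij}).
$$
So the class $x$ with $sx=g(Y_r)$ belongs to $\langle x_1,\dots,x_n\rangle$.

Let $\partial'$ be any $A_\infty$ structure on $H$, and take $P\colon(T(sA),\delta)\to(T(sH),\partial')$ as in the proof of Theorem \ref{main}(ii). The linear part of $PE$ is the identity, and $\partial'=G^{-1}\partial G$ for $G=(PE)^{-1}$. For $D\in(sH)^{\otimes2}$ let $t(D)$ be the coefficient of $y$ in the projection of $GD$ onto $sH$. Since $\partial$ kills $X$ and all words of length less than $n-1$, formula \eqref{cofree} gives
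$$
\partial'X=G^{-1}\partial GX=\sum_{i=1}^{n-1}t(D_i)\,g(Y_i).
$$
If $\partial'$ recovered $x$, we would have $t(D_r)=\pm1$ and $t(D_i)=0$ for $i\neq r$. This contradicts the linearity of $t$, so (b) fails.
\end{proof}

\end{document}
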